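\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf The Kovacs effect beyond linear response\\ in spherical spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Kovacs effect in spherical spin models for temperature jumps of
finite size. For $p=2$, with any spectrum of couplings and any two
temperatures on either side of the transition, the hump is positive, has a
single maximum, lies below the direct quench and grows with the jump at every
delay. For $p\ge3$ we derive from the two-time equations an exact hierarchy of
ordinary differential equations labelled by trees. It yields a positive hump
with a single maximum for every intermediate temperature, provided that the
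final temperature exceeds an explicit threshold. It also gives the
high-temperature scaling function. In the rest of the paramagnetic phase we
prove only that the energy leaves its asymptotic value with non-zero slope,
apart from isolated exceptions.
\end{abstract}

\section{Introduction}

A glass former may have the equilibrium value of a macroscopic observable and
still be far from equilibrium. Kovacs showed this for the volume of a
polymer~\cite{Kovacs}, and his protocol has become a standard test of memory
in slowly relaxing systems.

In terms of the energy density $\E$, the protocol runs as follows. A direct
quench from infinite temperature to $T_2$ defines a reference curve
$\E^{(T_2)}(t)$ with limit $\E_{as}(T_2)$. A second sample is quenched to
$T_1<T_2$. It is heated to $T_2$ at the first time $t_1$ at which its energy
equals $\E_{as}(T_2)$. The hump is
\begin{equation}
\Delta\E(t)=\E(t)-\E_{as}(T_2),\qquad t\ge t_1 .
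\end{equation}
In glasses it rises from zero, passes through one maximum and decays. This
shape is not automatic: in driven granular gases the hump can have the opposite
sign~\cite{PT}.

Cugliandolo, Lozano and Lozza~\cite{CLL} observed the hump in the spherical
$p$-spin model by integrating its dynamic equations numerically. They described
their $p=3$ data with fitted scaling laws and concluded that the effect does not
require spatial structure. Analytic treatments exist for trap and
domain-growth models~\cite{Bertin,DH}, the critical {\sc xy} model~\cite{BH}
and a model of coupled oscillators and spherical spins~\cite{ALN}. Godr\`eche
and Luck obtained the hump of the Ising chain far from linear response, in the
low-temperature scaling regime~\cite{GL}.

The general results on the shape of the hump rely on superposition. Prados and
Brey~\cite{PB} proved, for master equations in linear response, that it is
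positive, has one maximum and is bounded by the direct relaxation. Degro and
Dzubiella~\cite{DD} recently extended this to linear Langevin equations with
completely monotone memory, where superposition is exact. These arguments do
not cover the protocol of~\cite{CLL}, which starts at infinite temperature and
may involve a phase in which the system never equilibrates.

In this paper we establish the effect in that nonlinear setting. After
defining the model (Sect.~\ref{s:model}), we treat $p=2$ at all temperatures
(Sect.~\ref{s:two}). We then derive equations for one-time quantities, valid
for every $p$ (Sect.~\ref{s:trees}), and use them for $p\ge3$
(Sect.~\ref{s:three}). Scaling laws are given in Sect.~\ref{s:scaling}.
Section~\ref{s:quantum} explains why the quantum model behaves differently,
and Sect.~\ref{s:conc} lists what remains open.

\section{The spherical $p$-spin model}
\label{s:model}

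The Hamiltonian is
\begin{equation}
H_J=-\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}\,s_{i_1}\cdots s_{i_p},
\qquad \sum_i s_i^2=N ,
\end{equation}
with independent centred Gaussian couplings of variance $p!/(2N^{p-1})$. The
spins start from a random configuration and follow
$\dot s_i=-\partial_iH_J-\mu(t)s_i+\xi_i$, where the white noise has strength
$2T(t)$. We write
\begin{equation}
c=p/2,\qquad m(t)=-p\,\E(t),\qquad x=T_2-T_1 .
\end{equation}
For $N\to\infty$ and $t>t'$, the correlation and the response
obey~\cite{CHS,CK}
\begin{align}
(\partial_t+\mu(t))R(t,t')&=c(p-1)\int_{0}^t du\;C^{p-2}(t,u)R(t,u)R(u,t'),
\label{R}\\
(\partial_t+\mu(t))C(t,t')&=c\int_0^t du\,\big[(p-1)C^{p-2}(t,u)R(t,u)C(u,t')
\nonumber\\
&\hspace{3.2cm}+C^{p-1}(t,u)R(t',u)\big],\label{C}\\
\mu(t)=T(t)+m(t),&\qquad m(t)=cp\int_0^t du\;C^{p-1}(t,u)R(t,u).\label{mu}
\end{align}
Here $C$ is symmetric, $C(t,t)=R(t,t^-)=1$, and $R(t,t')=0$ for $t<t'$. At
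constant temperature these equations have been derived
rigorously~\cite{BDG,DGM}. As in~\cite{CLL}, we take them as the definition of
the dynamics under a temperature jump, with $C$ and $R$ continuous on
$0\le t'\le t$. Above the dynamic transition $T_d$, the asymptotic energy used
in the protocol is the equilibrium one, $\E_{as}(T)=-1/(2T)$.

For $p=2$ we allow any coupling matrix whose limiting eigenvalue distribution
$\rho$ has bounded, infinite support. The model above gives the semicircle on
$[-2,2]$, with a transition at $T=1$. The spherical ferromagnet in any
dimension is another example. In the eigenbasis the large-$N$ dynamics
is~\cite{CD}
\begin{equation}
\partial_t\langle s_\lambda^2\rangle=2(\lambda-\mu)\langle s_\lambda^2\rangle+2T,
\qquad
\E=-\frac12\int d\rho\,\lambda\langle s_\lambda^2\rangle=\frac{T-\mu}2,
\label{modes}
\end{equation}
with $\langle s_\lambda^2\rangle=1$ at $t=0$ and
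$\int d\rho\,\langle s_\lambda^2\rangle=1$ at all times.

\section{Classical case}

\subsection{Analytic results for $p=2$}
\label{s:two}

\begin{theorem}\label{T1}
For every such $\rho$ and all $0\le T_1<T_2$, the time $t_1$ is finite and
\begin{enumerate}
\item[(i)] $\Delta\E(t)>0$ for $t>t_1$, its initial slope is positive, and it
tends to zero;
\item[(ii)] $\Delta\E$ has exactly one stationary point, which is a maximum;
\item[(iii)] $\E(t)<\E^{(T_2)}(t)$ for all $t\ge t_1$;
\item[(iv)] for fixed $T_2$ and $u>0$, $\Delta\E(t_1+u)$ is strictly
increasing in $T_2-T_1$.
\end{enumerate}
\end{theorem}

\step{Spectral representation}
As usual~\cite{CD}, we set $\Gamma(t)=\exp(2\int_0^t\mu)$. Let $P_n$ be the
orthonormal polynomials of $\rho$, and let $\J$ be the matrix of multiplication
by $\lambda$ in this basis. It is bounded, symmetric and tridiagonal, with
positive off-diagonal entries. The vector
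$A_n=\Gamma\int d\rho\,P_n\langle s_\lambda^2\rangle$ has $A_0=\Gamma$, and
(\ref{modes}) becomes
\begin{equation}
\dot A=2\J_TA,\quad \J_T=\J+T\,e_0e_0^{\sf T},\quad A(0)=e_0,\quad
\E=-\frac12\Big(\J_{00}+\J_{01}\frac{A_1}{A_0}\Big).
\label{A}
\end{equation}
Let $\nu_T$ be the spectral measure of $\J_T$ in the vector $e_0$. Its support
is infinite, and we call its upper end $z_T$.

A direct quench has $\Gamma_T(t)=\int d\nu_T\,e^{2\lambda t}$. Thus
$\mu=\dot\Gamma/2\Gamma$ increases strictly to $z_T$, and $\E^{(T)}$ decreases
strictly from $-\J_{00}/2$ to $\E_{as}(T)=(T-z_T)/2$. Take unit vectors $\psi$
with $\langle\psi,\J_{T_2}\psi\rangle\to z_{T_2}$. Their components $\psi_0^2$
stay away from 1, because $\langle e_0,\J_{T_2}e_0\rangle<z_{T_2}$. Since
$z_{T_1}\ge\langle\psi,\J_{T_2}\psi\rangle-x\psi_0^2$, we get
$z_{T_1}>z_{T_2}-x$, that is, $\E_{as}(T_1)<\E_{as}(T_2)$. Hence $t_1$ is
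finite.

We now treat the stage at $T_1$ as a source in the dynamics at $T_2$. For
$t\ge t_1$, variation of constants gives the exact relation
\begin{equation}
A(t)=e^{2t\J_{T_2}}e_0-2x\int_0^{t_1}dt'\,\Gamma(t')\,e^{2(t-t')\J_{T_2}}e_0 .
\label{duh}
\end{equation}
With $\nu=\nu_{T_2}$ and $z=z_{T_2}$, its first component is
\begin{equation}
\Gamma(t)=\int d\nu\;g(\lambda)e^{2\lambda t},\qquad
g(\lambda)=1-2x\int_0^{t_1}dt'\,\Gamma(t')e^{-2\lambda t'} .
\label{g}
\end{equation}
Whatever the size of the jump, $\Gamma>0$, and so \emph{$g$ is strictly
increasing}. The hump is
\begin{equation}
\Delta\E(t)=\frac{z-\mu(t)}2=\frac{F_z(t)}{2\Gamma(t)},\qquad
F_\zeta(t)=\int d\nu\,(\zeta-\lambda)g(\lambda)e^{2\lambda t}.
\label{hump}
\end{equation}

\step{Sign and shape}
The matching condition is $F_z(t_1)=0$. As $(z-\lambda)d\nu$ is a positive
measure with infinite support, $g$ must vanish at a point $\lambda_0$ with mass
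of this measure on both sides. Then $(\lambda-\lambda_0)g(\lambda)>0$ for
$\lambda\ne\lambda_0$, and
\[
\frac d{dt}\big(e^{-2\lambda_0t}F_z\big)
=2\int d\nu\,(z-\lambda)(\lambda-\lambda_0)g\,e^{2(\lambda-\lambda_0)t}>0 .
\]
This gives the sign of the hump and of its initial slope. Since $g>0$ near
$z$, the measure $g\,e^{2\lambda t}d\nu/\Gamma$ concentrates at $z$ and
$\mu\to z$. This proves (i).

For any real $\zeta$,
\[
(\partial_t-2\lambda_0)(\partial_t-2\zeta)F_\zeta
=-4\int d\nu\,(\lambda-\zeta)^2(\lambda-\lambda_0)g\,e^{2\lambda t}<0 .
\]
By Rolle's theorem, $F_\zeta=\Gamma\,(\zeta-\mu)$ has at most two zeros,
counted with multiplicity. So $\Delta\E$ takes each value at most twice in this
sense. It has a global maximum by (i). A second stationary point would give a
double zero, together with a further zero at that maximum or on its other side.
This proves (ii).

Statement (iii) is equivalent to the inequality
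\[
\dot\Gamma\,\Gamma_{T_2}-\Gamma\,\dot\Gamma_{T_2}
=\iint d\nu\,d\nu'\,(\lambda-\lambda')\big(g(\lambda)-g(\lambda')\big)
e^{2(\lambda+\lambda')t}>0 ,
\]
which holds for any switching time, matched or not.

\step{Dependence on the jump}
Let $T_1<T_1'<T_2$, with matching times $t_1$ and $t_1'$. The last inequality,
applied to the pair $(T_1,T_1')$ at the instant of the switch, shows that
$\E^{(T_1)}(t)<\E^{(T_1')}(t)$ for $t>0$. Hence $t_1<t_1'$. Put
$B(t)=e^{2t\J_{T_1'}}e_0$. As in (\ref{duh}),
\[
A(t_1)=B(t_1)-\int_0^{t_1}dt\,\gamma(t)B(t),\qquad
\gamma(t)=2(T_1'-T_1)\Gamma(t_1-t)>0 .
\]

All minors of $e^{t\J_T}$ are positive for $t>0$~\cite{KM}. Indeed, the
generator of its $k$-th exterior power moves one of $k$ ordered particles to an
empty neighbouring site, so it is irreducible and non-negative off the
diagonal. For $0<u_1<\dots<u_k$ we can write
\[
\big(B(u_1),\dots,B(u_k)\big)=e^{2u_1\J_{T_1'}}
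\big(e_0,B(u_2-u_1),\dots,B(u_k-u_1)\big).
\]
Induction on $k$ and the Cauchy--Binet formula show that all $k\times k$ minors
of the left side are positive.

For $0<t<t_1'$ define
\[
d_n(t)=\frac{B_n(t)}{B_n(t_1')}-\frac{B_{n+1}(t)}{B_{n+1}(t_1')} .
\]
The case $k=2$ gives $d_n>0$. The case $k=3$, with times $t<t'<t_1'$ and rows
$n,n+1,n+2$, gives $d_n(t)d_{n+1}(t')>d_{n+1}(t)d_n(t')$. Therefore $d_n/d_0$
is strictly increasing in $t$ for $n\ge1$.

The states $A(t_1)$ and $B(t_1')$ have equal energies, which means
$d_0(t_1)=\int_0^{t_1}\gamma\,d_0$. It follows that, for $n\ge1$,
\[
\frac{A_n(t_1)}{B_n(t_1')}-\frac{A_{n+1}(t_1)}{B_{n+1}(t_1')}
=\int_0^{t_1}dt\,\gamma(t)d_0(t)
\Big[\frac{d_n(t_1)}{d_0(t_1)}-\frac{d_n(t)}{d_0(t)}\Big]>0 .
\]
The $2\times2$ minors of $(A(t_1),B(t_1'))$ are thus non-negative and not all
zero. After both vectors are multiplied by $e^{2u\J_{T_2}}$, the minor on rows
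$0,1$ is positive. By (\ref{A}), the sample prepared at $T_1$ has the higher
energy. This proves (iv).

\subsection{Equations for one-time quantities}
\label{s:trees}

For $p\ge3$ the representation (\ref{g}) is not available. We replace it by a
closed system of one-time quantities.

Consider a tree $\tau$ with $n$ vertices, each carrying $p$ legs. An edge joins
two legs, and the other $L=(p-2)n+2$ legs are \emph{free}. Give each vertex $v$
a time $t_v\in[0,t]$ and mark one of its legs. Assign the following factors.
\begin{itemize}
\item A free leg at $v$ gives $R(t,t_v)$ if it is marked, and $C(t,t_v)$
otherwise.
\item An edge $vv'$ gives $C(t_v,t_{v'})$ if neither leg is marked,
$R(t_{v'},t_v)$ if only the leg of $v$ is marked, and $0$ if both are.
\end{itemize}
Let $a_\tau(t)$ be $c^n$ times the product of these factors, summed over
markings and integrated over the times. For a forest $\varphi$, let $a_\varphi$
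be the product over its components, with $a_\emptyset=1$. By (\ref{mu}), the
single vertex $\bullet$ has $a_\bullet=m$. The connected parts are
\begin{equation}
\kappa_\tau=\sum_{F}(-1)^{|F|}a_{\tau\setminus F},
\end{equation}
where $F$ runs over the sets of edges, and a cut edge leaves two free legs. We
write $\varphi+\ell$ for $\varphi$ with a new vertex attached at the free leg
$\ell$.

\begin{lemma}\label{L1}
Set $S_{\tau,\ell}=\kappa_{\tau+\ell}-T\kappa_\tau+c\,\delta_{\tau,\bullet}$.
Then $\kappa_\tau(0)=0$ and
\begin{equation}
\dot\kappa_\tau=\sum_{\ell\ \rm free}S_{\tau,\ell}
-\sum_{(\sigma,\sigma')}\kappa_\sigma S_{\sigma',e}\,.
\label{hier}
\end{equation}
The second sum is over the ordered pairs of trees obtained by cutting one edge
of $\tau$, and $e$ is the leg of $\sigma'$ freed by the cut.
\end{lemma}

To prove this we differentiate $a_\varphi$. The derivative may act on a free
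leg $\ell$. By (\ref{R}) and (\ref{C}) this gives
$a_{\varphi+\ell}-\mu a_\varphi$. The terms with a factor $p-1$ are those in
which the new vertex marks one of its free legs, and the last term of (\ref{C})
is the one in which it marks the new edge.

The derivative may also act on the upper limit of $t_v$. At $t_v=t$, causality
forces the marked leg of $v$ to be free. The free legs of $v$ then give 1, and
its edges turn into free legs of its neighbours. Writing $v(\ell)$ for the
vertex that carries $\ell$, and using $\mu=T+m$, we obtain
\[
\dot a_\varphi=\sum_{\ell\ \rm free}
\big[(a_{\varphi+\ell}-m\,a_\varphi)-Ta_\varphi+c\,a_{\varphi-v(\ell)}\big].
\]

Now take $\varphi=\tau\setminus F$ and sum over $F$ with signs. For a leg that
is free in $\tau$, the first two terms give $\kappa_{\tau+\ell}-T\kappa_\tau$.
The last term cancels unless $\tau=\bullet$, because it does not depend on
whether an edge at $v(\ell)$ is cut. A leg that belongs to an edge is free only
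when that edge is in $F$. The sum then factorises into
$-\kappa_\sigma S_{\sigma',e}$. This proves the lemma.

\medskip
There is one tree with two vertices and one with three. Call their connected
parts $-D$ and $\kappa_3$, and let $S=c-Tm-D$. The first two equations are
\begin{equation}
\dot m=pS,\qquad \dot D=2mS-2(p-1)(\kappa_3+TD).
\label{mD}
\end{equation}
A tree with $n\ge3$ has $h\ge2$ leaves and $j=n-1-h$ inner edges, meaning edges
that do not touch a leaf. For such a tree,
\begin{align}
\dot\kappa_\tau={}&\sum_{\ell}\kappa_{\tau+\ell}-(LT+hm)\kappa_\tau
+(Tm-S)\sum_{{\rm leaves}\ v}\kappa_{\tau-v}\nonumber\\
&-\sum_{\rm inner}\kappa_\sigma(\kappa_{\sigma'+e}-T\kappa_{\sigma'}),
\label{big}
\end{align}
where the last sum has $2j$ terms.

\begin{lemma}\label{L2}
On an interval of constant $T$, a solution of (\ref{hier}) with
$|\kappa_\tau|\le K^{n}$ for some $K\ge1$ is analytic in time. It is
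determined, among such solutions, by its initial values.
\end{lemma}

Indeed, let $\kappa_\varphi$ be the product over the components of a forest
with $n$ vertices. Its derivative is a linear combination of such products with
at most $n+1$ vertices. The absolute values of the coefficients sum to at most
$K_0n$, where $K_0$ depends only on $p$ and $T$. Iterating,
\[
|\partial_t^k\kappa_\varphi|\le K_0^k\,n(n+1)\cdots(n+k-1)K^{n+k}.
\]
The Taylor series therefore represents the solution within a distance
$1/(K_0K)$, and its coefficients are fixed by the values at the expansion
point. This proves the lemma.

The functions $\kappa_\tau$ built from $C$ and $R$ obey such a bound on every
finite interval. A first consequence holds throughout the paramagnetic phase.

\begin{theorem}\label{T2}
Let $p\ge2$ and $T_1\ge0$. Suppose that $t_1$ is finite for some final
temperature $\bar T>\max(T_1,T_d)$. For every $T_2\ge\bar T$ the hump is
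analytic on $[t_1,\infty)$, with initial slope $D(t_1)$. This slope is non-zero
for all but finitely many $T_2\ge\bar T$.
\end{theorem}

The matching condition is $m(t_1)=c/T_2$. After the jump, (\ref{mD}) reads
\begin{equation}
\frac{d\Delta\E}{dt}=-S=D-pT_2\,\Delta\E ,
\label{slope}
\end{equation}
which gives the slope. Along the quench to $T_1$, the function $D$ is analytic
and equals $pc^2t^2+O(t^3)$. It therefore has finitely many zeros in a bounded
interval. Since $t_1$ is strictly decreasing in $T_2$, the theorem follows.

\subsection{Analytic results for $p\ge3$}
\label{s:three}

Define
\begin{equation}
T_*^2=7+\frac{4p(5p-6)}{(p-2)^2}=27+\frac{56}{p-2}+\frac{32}{(p-2)^2}.
\end{equation}
Thus $T_*=\sqrt{115}<11$ for $p=3$, and $T_*$ decreases with $p$.

\begin{theorem}\label{T3}
Let $p\ge3$, $T_2\ge T_*$ and $0\le T_1<T_2$. Then $t_1$ is finite. The hump
starts with positive slope, is positive for all $t>t_1$, has exactly one
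stationary point, which is a maximum, and decays exponentially.
\end{theorem}

The proof bounds every connected part by a multiple of $D$, uniformly in time.
Put $b=c/T_2$, $\alpha=4/(p-2)$ and $w=\alpha m$. Let $\mathcal K$ be the
region
\begin{equation}
0<m\le b,\qquad 0<D\le\frac{3m^2}{2p},\qquad
|\kappa_\tau|\le D\,w^{n-2}\quad(n\ge3).
\label{K}
\end{equation}
We show that the Kovacs trajectory lies in $\mathcal K$ for all $t>0$.

\step{Invariance of the region}
We first truncate the hierarchy by setting $\kappa_\tau=0$ for $n>M$, with
$M\ge3$. This leaves a finite system of differential equations. Let
$0\le T\le T_2$ and $\Theta=T+|S|/m$. In $\mathcal K$ we have
\begin{equation}
S\ge-D,\qquad \frac Dm\le\frac3{4T_2},\qquad
w\le\frac{2p}{(p-2)T_2}\le\frac6{T_2}.
\label{b1}
\end{equation}
Since $T_2^2\ge27$, we also have
\begin{equation}
\Theta\ge T+\frac Sm=\frac{c-D}m\ge T_2-\frac3{4T_2}>3w .
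\label{b2}
\end{equation}

The variable $m$ cannot reach zero, because $\dot m>0$ when $m$ is small. Nor
can $D$, because
\begin{equation}
\dot D/D\ge-2(p-1)(T+w)-2m .
\label{lowD}
\end{equation}
The ratio $I=D/m^2$ obeys
\[
\dot I=2(1-pI)\frac Sm-2(p-1)I\Big(T+\frac{\kappa_3}D\Big).
\]
At $I=3/(2p)$ this is at most $-(T+S/m)+3w$, which is negative by (\ref{b2}).

Suppose next that $|\kappa_\tau|=Dw^{n-2}$ for some tree with $n\ge3$, while
all the inequalities (\ref{K}) hold. Equation (\ref{big}) gives
\[
\frac d{dt}\ln|\kappa_\tau|\le Lw-LT-hm+h\frac\Theta\alpha
+j\,\frac{2I(w+T)}{\alpha^2}.
\]
We have $w+T\le4\Theta/3$ and $2I/\alpha\le3/4$, so the coefficient of $j$ is
at most $\Theta/\alpha$. As $h+j=n-1\le2(n-2)$, the last two terms together
are at most $(n-2)(p-2)\Theta/2$.

We subtract the logarithmic derivative of $Dw^{n-2}$, using (\ref{lowD}) and
$\dot w/w=pS/m$. We also use $h\ge2$ and
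\[
L-2(p-1)=(n-2)(p-2),\qquad L+2(p-1)\le(n-2)(5p-6).
\]
The result is
\[
\frac1{n-2}\frac d{dt}\ln\frac{|\kappa_\tau|}{Dw^{n-2}}
\le(5p-6)w+\frac{p-2}2\Theta-(p-2)T-p\frac Sm .
\]
Since $S\ge-D$, we have $(p-2)T+pS/m\ge(p-2)\Theta-2(p-1)D/m$ for either sign
of $S$. By (\ref{b1}) and (\ref{b2}), the right side above is then at most
\[
\frac{p-2}{2T_2}\Big[\frac{4p(5p-6)}{(p-2)^2}+\frac{3(p-1)}{p-2}+\frac34
-T_2^2\Big]<0 .
\]
A trajectory can therefore leave $\mathcal K$ only through $m=b$. If $T=T_2$
this is impossible too, since there $\dot m=-pD<0$.

\step{Initial condition and removal of the truncation}
Each monomial in the equation for $\kappa_\tau$ involves at least $n-1$
vertices in total. Repeated integration thus gives $\kappa_\tau=O(t^n)$. To
leading order $m=pct$ and $D=p(ct)^2$, and for $n\ge3$
\[
\dot\kappa_\tau=-c\sum_{{\rm leaves}\ v}\kappa_{\tau-v}+O(t^n).
\]
Since $h\le n$, induction gives $|\kappa_\tau|\le p(ct)^n+O(t^{n+1})$. As
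$t\to0$ we find $I\to1/p$ and $|\kappa_\tau|/(Dm^{n-2})\le p^{2-n}+O(t)$.
Because $\alpha>1/p$, each truncated solution enters $\mathcal K$ immediately.

Freeze each truncated solution at $T_1$ when its $m$ reaches $b$. The bounds
(\ref{K}) give $|\kappa_\tau|\le K^n$ with $K$ independent of $M$, and they
bound each $\dot\kappa_\tau$ as well. Along a subsequence $M\to\infty$, every
component converges locally uniformly. The limit solves (\ref{hier}) as long as
its $m$ is below $b$, so by Lemma~\ref{L2} it is the true solution.

The true solution thus satisfies the non-strict inequalities in (\ref{K}) up to
$t_1$. The strict ones follow from its short-time expansion, (\ref{mD}) and
(\ref{lowD}). Restarting the truncated systems from $\kappa_\tau(t_1)$, with
$T=T_2$, gives (\ref{K}) for all later times in the same way.

\step{The matching time}
Suppose that $m<b$ for all time at temperature $T_1$. If $T_1\le6/T_2$, then
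$S\ge b\,(T_2-7/T_2)>0$ and $m$ grows without bound. If $T_1>6/T_2$, then
\[
\frac d{dt}\Big(\frac{m^2}p-D\Big)=2(p-1)(\kappa_3+T_1D)
\ge2(p-1)\Big(T_1-\frac6{T_2}\Big)D .
\]
Hence $D$ is integrable, and (\ref{mD}) gives $m\to c/T_1>b$. Both cases are
contradictory, so $t_1$ is finite.

\step{Sign and shape}
The initial slope is $D(t_1)>0$, and (\ref{slope}) gives
\begin{equation}
\Delta\E(t)=\int_{t_1}^t du\;e^{-pT_2(t-u)}D(u)>0 .
\label{conv}
\end{equation}
Since $|\kappa_3|\le wD<T_2D$, we have
\[
\dot S+(pT_2+2m)S=2(p-1)(\kappa_3+T_2D)>0 .
\]
Thus $S=-d\Delta\E/dt$ vanishes at most once, and it does so at a
non-degenerate maximum of the hump. Finally, $Z=D+pT_2\Delta\E$ satisfies
\[
\dot Z\le-\big[(p-2)T_2-2(p-1)w\big]D-(pT_2-2m)\,pT_2\Delta\E
\le-\tfrac34T_2Z .
\]
Here we used $2(p-1)w\le(p-2)T_2/4$ and $2m\le p/T_2$. The hump decays
exponentially, so its maximum exists. This completes the proof. The same
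estimate, with $T=T_2$ from the start, confirms that the direct quench tends to
$-1/(2T_2)$.

\subsection{Scaling of the hump}
\label{s:scaling}

We now compare with the three time regimes identified in~\cite{CLL}.

\step{Short times}
The early data of~\cite{CLL} were fitted by a linear function of $t-t_1$ with a
logarithmic correction. By Lemma~\ref{L2} the hump is analytic at $t_1^+$, for
every $p$ and all temperatures. The logarithm can describe an intermediate
window, but not the limit $t\to t_1^+$.

\step{Intermediate times}
Fix $p\ge3$ and $y=(T_2-T_1)/T_2\in(0,1]$, and let $\theta=T_2(t-t_1)$. As
$T_2\to\infty$, uniformly in $\theta\ge0$,
\begin{equation}
\Delta\E=\frac{p^2}{4T_2^3}\left[\Phi_p(y)\,
\frac{e^{-p\theta}-e^{-2(p-1)\theta}}{p-2}+O(T_2^{-2})\right],
\label{scal}
\end{equation}
\begin{equation}
\Phi_p(y)=\frac{2y-p\,y^{2-2/p}+(p-2)y^2}{(p-2)(1-y)^2},\qquad
\Phi_p(1)=\frac1p .
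\end{equation}

To derive this, put $m=b\hat m$, $D=b^2\hat D$, $r=1-y$ and $\epsilon=b/T_2$,
and let a prime denote $d/d(T_2t)$. The bounds (\ref{K}) reduce (\ref{mD}),
before the jump, to
\[
\hat m'=p(1-r\hat m)+O(\epsilon),\qquad
\hat D'=2\hat m(1-r\hat m)-2(p-1)r\hat D+O(\epsilon).
\]
At $\epsilon=0$ one has $1-r\hat m=e^{-prT_2t}$, and $\hat m$ reaches 1 with
slope $py>0$. Integrating the second equation up to that time gives
$\hat D(t_1)=\Phi_p(y)+O(\epsilon)$. After the jump, (\ref{conv}) shows that
$S=O(b^2)$, so $\hat D'=-2(p-1)\hat D+O(\epsilon)$. Inserting the solution in
(\ref{conv}) gives (\ref{scal}).

In this limit the humps collapse on one curve when rescaled by their height and
peak delay, as was found numerically in~\cite{CLL}. For $p=3$ the height and
the time of the maximum are
\begin{equation}
\Delta\E_K\simeq\frac{243}{1024\,T_2^3}\,
\frac{y\,(2+y^{1/3})}{(1+y^{1/3}+y^{2/3})^2},\qquad
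t_K-t_1\simeq\frac{\ln(4/3)}{T_2}.
\end{equation}
The height increases with the jump. For small $y$ it is linear, with a
correction of order $y^{4/3}$.

\step{Long times}
For the semicircle, the resolvent of the rank-one perturbation $\J_T$ gives
\[
d\nu_T=\frac{\sqrt{4-\lambda^2}\;d\lambda}{2\pi(1-T\lambda+T^2)}
+\max(1-T^{-2},0)\,\delta_{T+1/T}.
\]
We have $\lambda_0<2$, hence $g(2)>0$, and Laplace's method applies to
(\ref{hump}).

If $T_2>1$, the reference curve approaches its limit as
$t^{-3/2}e^{-2(z-2)t}$, with $z=T_2+1/T_2$. The ratio of the hump to this
excess energy tends to $g(2)/g(z)<1$. Equivalently,
\begin{equation}
\Delta\E(t)\sim\E^{(T_2)}(t+t_s)-\E_{as}(T_2),\qquad
t_s=\frac{\ln[g(z)/g(2)]}{2(z-2)}>0 .
\end{equation}
For $p=2$, this proves the collapse under a time shift that was reported for
$p=3$ in~\cite{CLL}. If $T_2<1$, then $\Delta\E\sim3/(8t)$ for every $T_1$.

\subsection{Discussion}

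Counting sign changes in a superposition of exponentials is the idea behind the
linear theory~\cite{PB}. Theorem~\ref{T1} carries it to finite jumps by applying
it to $\Gamma$, of which the energy is a logarithmic derivative. The nonlinear
effect of the first stage is contained in one increasing function $g$. The
proof needs no relaxation gap, so it covers critical and aging final states.
Unlike the solution of the Ising chain in~\cite{GL}, it involves no scaling
limit.

The quantity $D$ has a simple meaning. Comparing (\ref{mD}) with It\^o's
formula for the energy identifies $c-D$ with the mean square tangential force
per spin, whose equilibrium value is $c$. The hump rises when the sample
reaches the right energy with a force that is too small. Equations for the
energy and this force, closed by bounding the next term, were used by Ben
Arous, Gheissari and Jagannath~\cite{BGJ}. Lemma~\ref{L1} continues that pair
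to all orders. Tree diagrams also organise iterative algorithms on random
matrices~\cite{JP}, and on paths our $\kappa_\tau$ are Boolean
cumulants~\cite{SW}.

The hierarchy shows where the threshold $T_*$ comes from. Linearised about
equilibrium, the equations for $b-m$ and $-\kappa_\tau$ have non-negative
off-diagonal coefficients at every temperature. They therefore preserve the
signs that produce a hump. The nonlinear terms do not: after a quench,
$\kappa_3\simeq\frac{2p}3(ct)^3$ starts with the opposite sign. We have bounded
absolute values instead, and this requires the damping to dominate. We attach
no physical meaning to $T_*$.

\section{Quantum model}
\label{s:quantum}

In the quantum model of~\cite{CLL} the control parameter is the mass in a
kinetic term $\sum_i\hat\Pi_i^2/2M$, and $\E$ is the potential energy. The
constraint and the coupling to the bath commute with $H_J$. Hence
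\begin{equation}
M\frac{d\E}{dt}=\frac1{2N}\sum_i
\big\langle\hat\Pi_i\,\partial_iH_J+\partial_iH_J\,\hat\Pi_i\big\rangle .
\end{equation}
A sudden change $M_1\to M_2$ leaves the state unchanged, so
\begin{equation}
\dot\E(t_1^+)=\frac{M_1}{M_2}\,\dot\E(t_1^-).
\end{equation}
If $\E$ crosses its target downwards with non-zero slope, the hump must start
negative. At an upward crossing it starts positive. This agrees with the
dependence on the choice of $t_1$ seen in~\cite{CLL}, and it is the mechanism
described for a classical massive oscillator in~\cite{DD}. The positivity in
Theorems~\ref{T1} and~\ref{T3} thus has no direct analogue for a mass jump at a
downward crossing.

\section{Conclusions}
\label{s:conc}

We have shown that the Kovacs hump follows from the dynamic equations of
spherical models without assuming small temperature jumps. For $p=2$ its sign,
its single maximum, the bound by the direct quench and its growth with the jump
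hold at all temperatures and for every spectrum. For each $p\ge3$ the sign and
the single maximum hold for all $T_1<T_2$, including $T_1$ in the glassy phase,
once $T_2\ge T_*$.

The result for $p\ge3$ does not reach the value $T_2=0.75$ studied numerically
in~\cite{CLL}, nor final temperatures below $T_d$. Between $T_d$ and $T_*$,
Theorem~\ref{T2} establishes that the energy moves, apart from isolated values
of $T_2$, but it does not determine the direction. By (\ref{slope}), positivity
there would follow from $D>0$, that is, from showing that the mean square force
stays below its equilibrium value.

\end{document}
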